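\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}^{n}}
\newcommand{\Sp}{\mathbf{S}^{n-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}^{p}}

\begin{document}

\title[A short proof of Riesz theorems for quasiregular mappings]
{A short proof of the Riesz conjugate functions theorems for quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30H10; Secondary 30C65, 31B05}
\keywords{Riesz theorem, quasiregular mapping, Heinz's inequality, invariant harmonic
mapping, $\kappa$-pluriharmonic mapping}

\begin{abstract}
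By a theorem of M. Riesz, an analytic function in the unit disk belongs to $H^p$,
$1<p<\infty$, as soon as its real part has bounded $p$-means. Using square functions and
maximal functions, Chen, Huang, Wang and Xiao extended this to quasiregular mappings
$f=(f_1,\ldots,f_n)$ of the unit ball that satisfy Heinz's nonlinear differential
inequality. We give an elementary proof which treats all $p>1$ at once: the function
$(|f|^2+t^2f_j^2)^{p/2}-2^p|f|^p$ is subharmonic for large $t$, and the triangle inequality
does the rest. The proof shows that their hypothesis of quasi-near subharmonicity can be
deleted, and we check that the range $p>1$ is sharp in every dimension. The same argument
gives their theorems on invariant harmonic quasiregular mappings and on
$\kappa$-pluriharmonic mappings.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries and the main results}\label{sec1}

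For $n\geq2$, let $\B$ be the open unit ball of $\R^n$, let $\Sp$ be its boundary, and let
$\sigma$ be the surface measure on $\Sp$ with total mass one. The unit ball $\mathbb{B}^n$
of $\mathbb{C}^n$ is regarded as $\mathbf{B}^{2n}$, and $\mathbb{D}=\mathbb{B}^1$. For
$f=(f_1,\ldots,f_m)\in C^2(\B,\R^m)$, we write
\[
|\nabla f|^2=\sum_{k=1}^m|\nabla f_k|^2\quad\text{and}\quad
\langle f,\Delta f\rangle=\sum_{k=1}^m f_k\Delta f_k .
\]

\subsection{Hardy type spaces}
Let $p\in(0,\infty)$. For a continuous mapping $f:\B\to\R^m$, put
\[
M_p(r,f)=\left(\int_{\Sp}|f(r\zeta)|^p\,d\sigma(\zeta)\right)^{1/p}
\quad\text{and}\quad \|f\|_p=\sup_{0\leq r<1}M_p(r,f).
\]
We write $f\in\Hp(\B,\R^m)$ when $\|f\|_p<\infty$. The model for everything below is the
theorem of Riesz \cite{Rie}, stated here with the constant of Pichorides \cite{Pi}.

\begin{ThmA}
Let $u+iv$ be analytic in $\mathbb{D}$ with $v(0)=0$, let $p\in(1,\infty)$, and put
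$p^*=\max\{p,p/(p-1)\}$. Then
\[
M_p(r,v)\leq\cot\frac{\pi}{2p^*}\,M_p(r,u)\quad\text{for all } r\in[0,1).
\]
\end{ThmA}

\subsection{Quasiregular and quasiconformal mappings}
Let $K\geq1$. A continuous mapping $f:\B\to\R^n$ of class $W^{1,n}_{\rm loc}$ is
\emph{$K$-quasiregular} if $|f'|^n\leq KJ_f$ almost everywhere, where $|f'|$ is the
operator norm of the derivative and $J_f$ is its determinant. If $f$ is also injective, it
is \emph{$K$-quasiconformal}. Astala and Koskela \cite{AK} asked for a quasiconformal
version of Theorem A. The following answer appears in a recent preprint of J. Chen,
S. Chen, Huang, Li and Wang.

\begin{ThmB}[{\cite[Theorem 1.1]{CCHLW}}]
If $f$ is $K$-quasiconformal in $\B$ and $f_1\in\Hp(\B,\R)$ for some $p>(n-1)K$, then
$f\in\Hp(\B,\R^n)$. This fails for $p=(n-1)K$.
\end{ThmB}

For planar $K$-quasiregular mappings with $K>1$ there is no finite threshold of this kind
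\cite[Remark 6.1]{CCHLW}, so a further condition is needed when injectivity is given up.
Harmonicity is one such condition; see Liu and Zhu \cite{LZ}, Kalaj \cite{Ka}, and S. Chen
and Kalaj \cite{CK}. A weaker one is described next.

\subsection{Quasiregular mappings satisfying Heinz's inequality}
Given a continuous function $a:\B\to[0,\infty)$, let $\mathscr{H}_a(\B,\R^n)$ be the class
of mappings $f\in C^2(\B,\R^n)$ that obey \emph{Heinz's nonlinear differential inequality}
\[
0\leq\langle f,\Delta f\rangle\leq a\,|\nabla f|^2\quad\text{in }\B.
\]
A nonnegative function is \emph{quasi-nearly subharmonic} if its value at each point is at
most a fixed multiple of its average over any ball in $\B$ centered at that point. The main
theorem of Chen, Huang, Wang and Xiao is the following.

\begin{ThmC}[{\cite[Theorem 1.4]{CHWX}}]
Let $n\geq2$, and let $f\in\mathscr{H}_a(\B,\R^n)$ be $K$-quasiregular, with $a$ bounded.
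Assume that, for some index $j$,
\begin{enumerate}
\item[(1)] $f_j\Delta f_j\geq0$;
\item[(2)] $\Delta f_j^2$ is quasi-nearly subharmonic.
\end{enumerate}
Then $f_j\in\Hp(\B,\R)$ implies $f\in\Hp(\B,\R^n)$ whenever $p>1$, and the threshold $1$
cannot be lowered.
\end{ThmC}

The proof in \cite{CHWX} has two cases. For $p\leq2$, it compares the Laplacians of $|f|^p$
and $|f_j|^p$, as P. Stein \cite{St} did for analytic functions. For $p>2$ this comparison
breaks down, because the weight $|f_j|^{p-2}$ may be much smaller than $|f|^{p-2}$. That
case is handled with the non-tangential maximal theorem and two theorems of Stoll on the
Littlewood--Paley function and the area integral of a subharmonic function. Condition (2)
is needed to apply one of them. This suggests a question.

\begin{Ques}\label{Q}
Can Theorem C be proved for all $p>1$ by a comparison of Laplacians alone, and does it
hold without condition (2)?
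\end{Ques}

Our first result answers both parts affirmatively. It contains Theorem C.

\begin{Thm}\label{T1}
Let $n\geq2$, and let $f\in\mathscr{H}_a(\B,\R^n)$ be $K$-quasiregular, with
$A=\sup a<\infty$. Assume that $f_j\Delta f_j\geq0$ for some index $j$. Then for every
$p\in(1,\infty)$ there is a constant $C=C(n,K,A,p)$ such that
\begin{equation}\label{main}
M_p(r,f)\leq2|f(0)|+C\,M_p(r,f_j)\quad\text{for all } r\in[0,1).
\end{equation}
In particular, $f_j\in\Hp(\B,\R)$ implies $f\in\Hp(\B,\R^n)$.

For every $n\geq2$, this implication fails at $p=1$ for a harmonic
$(n-1)^{n-1}$-quasiregular mapping that satisfies conditions {\rm(1)} and {\rm(2)} of
Theorem C.
\end{Thm}

The idea is to compare $|f|^p$ with $(|f|^2+t^2f_j^2)^{p/2}$ instead of $|f_j|^p$. The
Laplacian of this function carries the correct weight $|f|^{p-2}$, with a coefficient that
tends to infinity with $t$. Its $p$-th root is at most $|f|+t|f_j|$, where the coefficient
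of $|f|$ does not grow at all.

Distinguishing the two ranges of $p$ gives better constants.

\begin{Thm}\label{T2}
Under the hypotheses of Theorem \ref{T1}, put $\Lambda=1+(n-1)K^2$ and let $r\in[0,1)$.
If $p\in(1,2]$, then
\begin{equation}\label{est1}
M_p^p(r,f)\leq|f(0)|^p+\frac{(1+A)\Lambda}{p-1}\big(M_p^p(r,f_j)-|f_j(0)|^p\big).
\end{equation}
If $p\in[2,\infty)$, then
\begin{equation}\label{est2}
M_p^2(r,f)\leq|f(0)|^2+2p(p-1+A)\Lambda\,M_p^2(r,f_j).
\end{equation}
\end{Thm}

For harmonic $f$ we may take $A=0$. This gives both estimates of
\cite[Corollary 1.5]{CHWX}, the second one with an explicit constant.

\begin{Rem}
The argument has the following precedents.
\begin{enumerate}
\item[(i)] The comparison of Laplacians is due to P. Stein \cite{St}. Inequality
\eqref{est1} and its proof are not new; see \cite{CHWX}, and also \cite{BYC,Ka,LZ}.

\item[(ii)] Deducing a Riesz type inequality from one sub- or superharmonic function is the
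method of Pichorides \cite{Pi}, Ess\'en \cite{Es} and Burkholder \cite{Bu1}. For harmonic
$f$, the implication in Theorem \ref{T1} already follows from Burkholder's differential
subordination theorem \cite{Bu1}. That theorem rests on a majorization and a concavity
property of the special function $(|y|-(p^*-1)|x|)(|x|+|y|)^{p-1}$. The proof below needs
only the Laplacian of a power of a Euclidean norm, and makes no attempt at best constants.
The subharmonic versions of Burkholder's theory \cite{Bu2,Choi} assume that the Laplacian
of the subordinate function is dominated by that of the dominant one. Heinz's inequality
gives no such bound, as $f(x)=(x_1,x_2+x_2^3)$ with $j=1$ shows.

\item[(iii)] Taking a power of a weighted sum of two quadratic quantities, and then
choosing the weight so that a term can be absorbed, is a known device in stochastic
calculus. It is applied to $\delta+\varepsilon\langle M\rangle+M^2$ in the proof of the
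martingale moment inequalities in \cite[Proposition 3.3.26]{KS}.

\item[(iv)] The example at $p=1$ belongs to a family of Astala and Koskela \cite{AK}, which
is recalled in \cite[Section 1]{CCHLW}. We only observe that this member is harmonic. The
example in \cite{CHWX} is planar.
\end{enumerate}
\end{Rem}

\subsection{Invariant harmonic quasiregular mappings}
A mapping of class $C^2$ in $\B$ is \emph{invariant harmonic} if its coordinates are
annihilated by the operator
\[
\Delta_h=(1-|x|^2)^2\Delta+2(n-2)(1-|x|^2)\langle x,\nabla\rangle .
\]
Our next result contains \cite[Theorem 1.6]{CHWX}, whose proof uses an invariant
Littlewood--Paley function and duality when $p>2$.

\begin{Thm}\label{T3}
Let $n\geq2$, let $f:\B\to\R^n$ be invariant harmonic and $K$-quasiregular, and let
$j\in\{1,\ldots,n\}$. Then \eqref{main}, \eqref{est1} and \eqref{est2} hold with $A=0$, in
their respective ranges of $p$. In particular, if $f_j\in\Hp(\B,\R)$ for some
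$p\in(1,\infty)$, then $f\in\Hp(\B,\R^n)$, and for $p>2$,
\begin{equation}\label{est3}
\|f\|_p\leq\big(2pK(n-1)+1\big)\|f_j\|_p-|f_j(0)|+|f(0)|.
\end{equation}
The implication fails for $p=1$ and $n=2$.
\end{Thm}

\subsection{$\kappa$-pluriharmonic mappings}
Let $n\geq1$ and $\kappa\in[0,1)$. Following \cite{CHWX}, let $\mathscr{PH}_n(\kappa)$
consist of the mappings $f=u+iv=h+\overline{g}$ of $\mathbb{B}^n$ into $\mathbb{C}^n$ with
the following properties: $h$ and $g$ are holomorphic, $v(0)=0$, the complex Jacobian
matrix $Dh$ is everywhere invertible, and $Dg\,(Dh)^{-1}$ has operator norm at most
$\kappa$. Our last result contains \cite[Theorem 1.10]{CHWX}, with constants that no longer
depend on $n$.

\begin{Thm}\label{T4}
Let $f=u+iv\in\mathscr{PH}_n(\kappa)$ and $p\in(1,\infty)$. There is a constant
$C=C(\kappa,p)$ such that
\[
M_p(r,v)\leq M_p(r,f)\leq C\,M_p(r,u)\quad\text{for all } r\in[0,1).
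\]
Thus $\|u\|_p<\infty$ implies $\|f\|_p<\infty$, and this implication fails for $p=1$ and
$n=1$. If $\kappa=0$, then
\begin{equation}\label{est4}
M_p(r,v)\leq\cot\frac{\pi}{2p^*}\,M_p(r,u)\quad\text{for all } r\in[0,1).
\end{equation}
\end{Thm}

Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec2}, Theorem \ref{T3} in
Section \ref{sec3}, and Theorem \ref{T4} in Section \ref{sec4}. None of Theorems A--C is
used, except that Theorem A supplies the constant in \eqref{est4}.

\section{The Riesz theorem for quasiregular mappings satisfying Heinz's
inequality}\label{sec2}

In this section we prove Theorems \ref{T1} and \ref{T2}. Fix $p\in(1,\infty)$, and put
\[
\alpha=\min\{1,p-1\}\quad\text{and}\quad\beta=\max\{1,p-1\}.
\]
We begin with a standard computation.

\begin{Lem}\label{L1}
If $W\in C^2(\B,\R^m)$ has no zeros, then
\[
\alpha|\nabla W|^2+\langle W,\Delta W\rangle
\leq\frac{\Delta|W|^p}{p|W|^{p-2}}
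\leq\beta|\nabla W|^2+\langle W,\Delta W\rangle .
\]
\end{Lem}

\begin{proof}
The chain rule gives
\begin{equation}\label{chain}
\Delta|W|^p=p|W|^{p-2}\Big(|\nabla W|^2+(p-2)\big|\nabla|W|\big|^2
+\langle W,\Delta W\rangle\Big),
\end{equation}
and $\big|\nabla|W|\big|\leq|\nabla W|$ by the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the heart of the paper.

\begin{Lem}\label{L2}
Let $A\geq0$ and $\Lambda\geq1$. Suppose that $f\in C^2(\B,\R^m)$ and $u\in C^2(\B,\R^l)$
satisfy
\begin{equation}\label{hyp}
|u|\leq|f|,\quad|\nabla f|^2\leq\Lambda|\nabla u|^2,\quad
0\leq\langle f,\Delta f\rangle\leq A|\nabla f|^2,\quad\langle u,\Delta u\rangle\geq0 .
\end{equation}
Then, with $t=2^{p+1}(\beta+A)\Lambda/\alpha$,
\[
M_p(r,f)\leq2|f(0)|+t\,M_p(r,u)\quad\text{for all } r\in[0,1).
\]
\end{Lem}

\begin{proof}
For $\varepsilon>0$, consider the zero-free mappings
\[
F=(f,\varepsilon)\quad\text{and}\quad G=(f,\varepsilon,tu).
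\]
By \eqref{hyp}, we have $|\nabla F|^2\leq\Lambda|\nabla u|^2$ and
$\langle F,\Delta F\rangle\leq A\Lambda|\nabla u|^2$, whereas $|\nabla G|\geq t|\nabla u|$
and $\langle G,\Delta G\rangle\geq0$. Hence Lemma \ref{L1} gives
\begin{align}
\Delta|F|^p&\leq p(\beta+A)\Lambda\,|F|^{p-2}|\nabla u|^2,\label{up}\\
\Delta|G|^p&\geq p\,\alpha t^2\,|G|^{p-2}|\nabla u|^2.\label{low}
\end{align}
Since $t\geq1$, we have $|F|\leq|G|\leq|F|+t|u|\leq2t|F|$, and so
\[
|G|^{p-2}=\frac{|G|^{p-1}}{|G|}\geq\frac{|F|^{p-2}}{2t}.
\]
As $\alpha t/2=2^p(\beta+A)\Lambda$, it follows from \eqref{up} and \eqref{low} that
$|G|^p-2^p|F|^p$ is subharmonic. Its mean over the sphere of radius $r$ is therefore at
least its value at the origin, whence
\[
2^pM_p^p(r,F)\leq2^p|F(0)|^p+M_p^p(r,G).
\]
Taking $p$-th roots and using $|G|\leq|F|+t|u|$, we obtain
\[
2M_p(r,F)\leq2|F(0)|+M_p(r,F)+t\,M_p(r,u).
\]
Subtract $M_p(r,F)$, which is finite because $r<1$, and let $\varepsilon\to0$.
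\end{proof}

\subsection*{Proof of Theorem \ref{T1}}
Since $f$ is $C^1$, the inequality $|f'|^n\leq KJ_f$ holds at every point. Each row of $f'$
has length at most $|f'|$, so Hadamard's inequality gives
$J_f\leq|\nabla f_j|\,|f'|^{n-1}$. Thus $|\nabla f_k|\leq|f'|\leq K|\nabla f_j|$ for all
$k$, and
\begin{equation}\label{qr}
|\nabla f|^2\leq\big(1+(n-1)K^2\big)|\nabla f_j|^2 .
\end{equation}
So \eqref{hyp} holds with $u=f_j$ and $\Lambda=1+(n-1)K^2$, and Lemma \ref{L2} gives
\eqref{main}.

For the sharpness, let $e_1=(1,0,\ldots,0)$, $y=x-e_1$ and
$R=\operatorname{diag}(-1,1,\ldots,1)$, and define
\begin{equation}\label{ex}
f(x)=\frac{Ry}{|y|^n},\quad x\in\B.
\end{equation}
Up to constant factors, the coordinates of $f$ are the partial derivatives of the
fundamental solution of $\Delta$ with pole $e_1$. Hence $f$ is harmonic and
$\Delta f_1^2=2|\nabla f_1|^2$ is subharmonic. Thus $f\in\mathscr{H}_0(\B,\R^n)$, and
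conditions (1) and (2) of Theorem C hold for $j=1$. Moreover,
\[
f'(x)=|y|^{-n}R\left(I-n\frac{yy^{T}}{|y|^2}\right),
\]
where the symmetric matrix in parentheses has eigenvalues $1-n,1,\ldots,1$. So
$|f'|=(n-1)|y|^{-n}$ and $J_f=(n-1)|y|^{-n^2}$, and $f$ is $(n-1)^{n-1}$-quasiregular.
Since $f_1=(1-x_1)|y|^{-n}$ is positive and harmonic, $M_1(r,f_1)=f_1(0)=1$ for all $r$.
On the other hand, by Fatou's lemma,
\[
\liminf_{r\to1}M_1(r,f)\geq\int_{\Sp}\frac{d\sigma(\zeta)}{|\zeta-e_1|^{n-1}}=\infty .
\]
This completes the proof.\qed

\subsection*{Proof of Theorem \ref{T2}}
Let $u=f_j$, and let $F$ and $G$ be as in the proof of Lemma \ref{L2}. Note that \eqref{up}
and \eqref{low} are valid for every $t>0$.

\medskip\noindent\textbf{Case 1.} Let $p\in(1,2]$.

Put $U=(u,\varepsilon)$. Then $|U|^{p-2}\geq|F|^{p-2}$, so Lemma \ref{L1} gives
$\Delta|U|^p\geq p(p-1)|F|^{p-2}|\nabla u|^2$. By \eqref{up} with $\beta=1$, the function
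\[
\frac{(1+A)\Lambda}{p-1}\,|U|^p-|F|^p
\]
is subharmonic. The sub-mean value inequality yields \eqref{est1} as $\varepsilon\to0$.

\medskip\noindent\textbf{Case 2.} Let $p\in[2,\infty)$.

Take $t^2=2(p-1+A)\Lambda$. Now $\alpha=1$, $\beta=p-1$ and $|G|^{p-2}\geq|F|^{p-2}$, so
$|G|^p-2|F|^p$ is subharmonic by \eqref{up} and \eqref{low}. Its value at the origin is at
least $-|F(0)|^p$. Together with Minkowski's inequality in $L^{p/2}$, this gives
\[
2M_p^p(r,F)\leq|F(0)|^p+M_p^p(r,G)
\leq|F(0)|^p+\big(M_p^2(r,F)+t^2M_p^2(r,u)\big)^{p/2}.
\]
In other words,
\[
2\leq X^{p/2}+(1+Y)^{p/2},\quad\text{where}\quad
X=\frac{|F(0)|^2}{M_p^2(r,F)},\quad Y=\frac{t^2M_p^2(r,u)}{M_p^2(r,F)}.
\]
If $X+pY<1$, then $X^{p/2}\leq X$ and $(1+Y)^{p/2}\leq e^{pY/2}\leq1+pY$, which leads to
$2\leq1+X+pY<2$. Hence $X+pY\geq1$, and this becomes \eqref{est2} as
$\varepsilon\to0$.\qed

\section{The Riesz theorem for invariant harmonic quasiregular mappings}\label{sec3}

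The proofs of \eqref{main}--\eqref{est2} used only two properties of the linear operator
$\Delta$: the identity \eqref{chain} and the sub-mean value inequality at the origin. We
check both for
\[
L=(1-|x|^2)^{-2}\Delta_h=\Delta+\langle b,\nabla\rangle,\qquad
b(x)=\frac{2(n-2)x}{1-|x|^2}.
\]

\subsection*{Proof of Theorem \ref{T3}}
For zero-free $W$ we have
\[
\langle b,\nabla|W|^p\rangle=p|W|^{p-2}\sum_kW_k\langle b,\nabla W_k\rangle,
\]
so \eqref{chain} holds with $L$ in place of $\Delta$. Next, let $\Phi\in C^2(\B)$ satisfy
$L\Phi\geq0$, and put $w(x)=(1-|x|^2)^{2-n}$. Then
$\operatorname{div}(w\nabla\Phi)=wL\Phi\geq0$. Since $w$ is positive and radial, the
divergence theorem shows that $\int_{\Sp}\Phi(r\zeta)\,d\sigma(\zeta)$ is nondecreasing in
$r$, and hence is at least $\Phi(0)$.

Now $Lf=0$ and \eqref{qr} holds. So \eqref{hyp} is satisfied with $L$ in place of $\Delta$,
with $u=f_j$, $A=0$ and $\Lambda=1+(n-1)K^2$. The arguments of Section \ref{sec2} therefore
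give \eqref{main}--\eqref{est2} without change.

Since $\Lambda\leq nK^2\leq2(n-1)^2K^2$, it follows from \eqref{est2} that
\[
\|f\|_p\leq|f(0)|+2pK(n-1)\|f_j\|_p\quad\text{for }p>2.
\]
Adding the nonnegative number $\|f_j\|_p-|f_j(0)|$ to the right side gives \eqref{est3}.
Finally, for $n=2$ the mapping \eqref{ex} is invariant harmonic and $1$-quasiregular, which
settles the case $p=1$.\qed

\section{The Riesz theorem for $\kappa$-pluriharmonic mappings}\label{sec4}

Here we apply Lemma \ref{L2} in $\mathbf{B}^{2n}$ with a vector-valued $u$. The Frobenius
norm of a matrix is denoted by $\|\cdot\|_F$.

\subsection*{Proof of Theorem \ref{T4}}
We have $u=\operatorname{Re}(h+g)$ and $v=\operatorname{Im}(h-g)$. By the Cauchy--Riemann
equations,
\[
|\nabla u|=\|Dh+Dg\|_F\quad\text{and}\quad|\nabla v|=\|Dh-Dg\|_F .
\]
The bound on $Dg\,(Dh)^{-1}$, applied to each column of $Dh$, gives
$\|Dg\|_F\leq\kappa\|Dh\|_F$. Hence $|\nabla v|\leq\frac{1+\kappa}{1-\kappa}|\nabla u|$.
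Since $f=(u,v)$ is harmonic, \eqref{hyp} holds with
\[
A=0\quad\text{and}\quad\Lambda=1+\left(\frac{1+\kappa}{1-\kappa}\right)^2 .
\]
Also $|f(0)|=|u(0)|\leq M_p(r,u)$ by the mean value property. Lemma \ref{L2} now gives
$M_p(r,f)\leq(2+t)M_p(r,u)$, where $t$ depends only on $\kappa$ and $p$.

In the plane, the mapping \eqref{ex} is $f(z)=1/(1-z)$. It belongs to
$\mathscr{PH}_1(\kappa)$ for every $\kappa$, so the implication fails at $p=1$.

If $\kappa=0$, then $f$ is holomorphic, and \eqref{est4} follows by a classical averaging
argument. For $\zeta\in\partial\mathbb{B}^n$ and a unit vector $\xi\in\R^n$, Theorem A
applied to $\lambda\mapsto\sum_k\xi_kf_k(\lambda\zeta)$ gives
\[
\int_0^{2\pi}|\langle v(re^{i\theta}\zeta),\xi\rangle|^p\,d\theta
\leq\cot^p\frac{\pi}{2p^*}\int_0^{2\pi}|\langle u(re^{i\theta}\zeta),\xi\rangle|^p\,d\theta .
\]
Average this over $\xi$ and $\zeta$. The average of $|\langle y,\xi\rangle|^p$ over $\xi$
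is a fixed positive multiple of $|y|^p$ for $y\in\R^n$, and $\sigma$ is invariant under
$\zeta\mapsto e^{i\theta}\zeta$. This gives \eqref{est4}.\qed

\end{document}
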